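\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\:}{\colon}
\newcommand{\cat}{\mathsf}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tensor}{\otimes}
\newcommand{\name}[1]{\ulcorner #1 \urcorner}

\begin{document}

\title{Elementary axioms for the category of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give finitely many first-order axioms whose models are exactly the categories of real or complex Hilbert spaces in models of Lawvere's elementary theory of the category of sets. The axioms mention no sets, numbers, bases, or infinite diagrams. They make the category of Hilbert spaces a foundation for mathematics that is equivalent to Lawvere's.
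\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

In a \emph{dagger category}, each morphism $r\: X \to Y$ has an adjoint $r^\dag\: Y \to X$, and taking adjoints is involutive and contravariantly functorial. A morphism $m$ is \emph{dagger monic} if $m^\dag m = \id$, and a kernel with this property is a \emph{dagger kernel}. Sets and relations form a dagger symmetric monoidal category $\cat{Rel}$. So do Hilbert spaces and bounded operators over $\FF = \RR$ or $\FF = \CC$, and this category is denoted $\cat{Hilb}_\FF$. Kornell \cite{Kornell} isolated seven axioms that hold in both, where $I$ is the monoidal unit:
\begin{enumerate}[ (A)]
\item some object is a zero object;
\item every morphism has a dagger monic kernel;
\item every dagger kernel $m$ is jointly epic with any dagger kernel of $m^\dag$;
\item any two objects have a dagger biproduct;
\item $I$ is nonzero;
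\item the nonzero morphisms $I \to I$ are invertible;
\item for all $X$ and $Y$, the morphisms $x \tensor y$ with $x\: I \to X$ and $y\: I \to Y$ are jointly epic.
\end{enumerate}
He characterized $\cat{Rel}$ by adding dagger duals and dagger biproducts of all families of objects. Building on his work with Heunen \cite{HeunenKornell}, he characterized $\cat{Hilb}_\FF$ by adding that dagger monomorphisms are kernels and that the wide subcategory of dagger kernels has directed colimits.

In each characterization, the last axiom quantifies over arbitrary sets. The real numbers and the infinite-dimensional spaces are thereby imported from a set theory that is given in advance. Lawvere's theory ETCS \cite{Lawvere}, which is the prototype for these results, has no such dependence. It consists of finitely many first-order sentences about a category, and ordinary mathematics can be developed from these sentences alone. We show that the category of Hilbert spaces has a theory of the same kind.

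A \emph{test} on $X$ is a morphism of the form $m m^\dag$, where $m$ is a dagger kernel into $X$. In $\cat{Hilb}_\FF$, the tests are the orthogonal projections. A \emph{processor} for $X$ is an object $P$ with a test $e$ on $P \tensor X$. A morphism $p\: I \to P$ is a \emph{program} for a test $q$ on $X$ if
$$
e (p \tensor \id_X) = p \tensor q,
$$
and the processor is \emph{universal} if every test on $X$ has a nonzero program. An \emph{embedding} of $(P,e)$ into $(P',e')$ is a dagger kernel $m\: P \to P'$ with $e'(m \tensor \id_X) = (m \tensor \id_X) e$. We add two axioms, which also hold in both $\cat{Rel}$ and $\cat{Hilb}_\FF$:
\begin{enumerate}
\item[(H)] for every $r\: X \tensor Y \to Z$, there is a dagger kernel $m$ into $X$ such that a morphism $s$ into $X$ factors through $m$ if and only if $r(s \tensor \id_Y) = 0$;
\item[(P)] every object has a universal processor that embeds into all of its universal processors.
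\end{enumerate}
Axiom H is axiom B with a parameter. Axiom P says that each system has a smallest universal programmable measuring device.

For a well-pointed topos $\cat S$, let $\cat{Rel}(\cat S)$ be its category of relations. If $\cat S$ is a model of ETCS, let $\cat{Hilb}_\FF(\cat S)$ be the category of Hilbert spaces as it is defined in $\cat S$.

\begin{theorem}\label{main}
Let $(\cat C, \tensor, I, \dag)$ be a dagger symmetric monoidal category. Then,
\begin{enumerate}[ (i)]
\item $\cat C$ is equivalent to $\cat{Rel}(\cat S)$ for a well-pointed topos $\cat S$ with choice if and only if it satisfies axioms A--H and P, every object has a dagger dual, and $0$ and $\id_I$ are the only morphisms $I \to I$;
\item $\cat C$ is equivalent to $\cat{Hilb}_\RR(\cat S)$ or $\cat{Hilb}_\CC(\cat S)$ for a model $\cat S$ of ETCS if and only if it satisfies axioms A--H and P and every dagger monomorphism is a kernel.
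\end{enumerate}
In both cases, $\cat C$ determines $\cat S$ up to equivalence.
\end{theorem}

Statement (ii) is the main result. Its hypotheses are finitely many first-order sentences, and from them we derive comprehension, power sets, infinity, the axiom of choice, the real numbers, and the completeness of every object. Consequently, these sentences form a theory that is intertranslatable with ETCS (Corollary~\ref{translation}). By the L\"owenheim--Skolem theorem, no first-order theory can single out the standard category $\cat{Hilb}_\FF$, so nonstandard models are unavoidable, just as they are for Lawvere. The models whose lattices of tests are complete are exactly the categories of ordinary Hilbert spaces of dimension below an uncountable strong limit cardinal (Corollary~\ref{standard}).

The theorem of \cite{HeunenKornell} has been followed by characterizations of Hilbert spaces with contractions \cite{HKS}, of finite-dimensional Hilbert spaces with contractions \cite{DiMeglioHeunen}, and of Hilbert spaces without their tensor product \cite{LackTobin, PasekaVetterlein}, and by a general theory of analytic completeness in dagger categories \cite{DiMeglioHeunen2}. Each of these relies on an infinitary axiom. Statement (i) is close in spirit to the description of toposes by allegories \cite{FreydScedrov}. We include it because it shows that the same two axioms serve for both sets and Hilbert spaces.

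Several ideas in the proof come from earlier work. Programmable processors were studied by Nielsen and Chuang \cite{NielsenChuang}, who found that distinct gates require orthogonal programs; see \cite{HeinosaariTukiainen} for measurements. The description of a basis by a copying morphism is from \cite{CPV, AbramskyHeunen}. The quantifier that axiom H provides is that of Weaver's quantum predicate logic \cite{Weaver, Kornell2}. Like Di Meglio and Heunen \cite{DiMeglioHeunen}, we identify the scalars through suprema of increasing sequences and DeMarr's theorem \cite{DeMarr}, rather than through Sol\`er's theorem \cite{Soler}. In our setting, these suprema must be constructed without colimits and before the axiom of choice is available.

\section{Tests and processors}\label{tests}

This section collects the basic consequences of axioms A--H. For dagger symmetric monoidal categories, biproducts, and duals, see \cite{HeunenVicary} or \cite[section~2]{Kornell}. An \emph{equivalence} of such categories is a strong symmetric monoidal dagger functor that is full, faithful, and surjective up to dagger isomorphism, and whose structure morphisms are dagger isomorphisms. We treat every category as small, passing to a larger universe if necessary. We write composition as juxtaposition and suppress associators and unitors.

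Let $\cat C$ satisfy axioms A--H. Dagger biproducts provide an addition of parallel morphisms, which is preserved by composition and by the dagger. A \emph{state} of $X$ is a morphism $I \to X$, and a \emph{scalar} is a state of $I$. The scalars form a commutative semiring that acts on all morphisms. States $x$ and $y$ are \emph{orthogonal} if $x^\dag y = 0$. A set of states of $X$ is \emph{total} if no nonzero state is orthogonal to all of its elements.

By axiom G, the states of an object are jointly epic, and so are the morphisms $\id_X \tensor y$ for states $y$ of $Y$. The monoidal product preserves sums and zero morphisms in each variable, as can be checked on states $x \tensor y$ using $(r \tensor t)(x \tensor y) = (\id \tensor ty) r x$.

\begin{lemma}\label{basic}
If $r^\dag r = 0$, then $r = 0$. If $B$ is a total set of states of $P$ and $r\: P \tensor Y \to Z$ satisfies $r(p \tensor \id_Y) = 0$ for all $p \in B$, then $r = 0$.
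\end{lemma}

\begin{proof}
If $r^\dag r = 0$, then $r$ factors through a dagger kernel $k$ of $r^\dag$, so $r = k k^\dag r = k (r^\dag k)^\dag = 0$. For the second claim, let $y$ and $z$ be states of $Y$ and $Z$. The state $(\id \tensor y^\dag) r^\dag z$ is orthogonal to $B$ and hence zero. By axiom G, $r = 0$.
\end{proof}

We say that a test $e$ \emph{fixes} a state $x$ if $ex = x$. The following facts are of a familiar kind; compare \cite{HeunenJacobs} and \cite[section~4]{Kornell}.

\begin{lemma}\label{calculus}
\leavevmode
\begin{enumerate}
\item A self-adjoint morphism $e$ is a test if and only if there is a self-adjoint morphism $e^\perp$ with $e + e^\perp = \id$ and $e e^\perp = 0$. This \emph{complement} is unique. A dagger monomorphism $m$ is a dagger kernel if and only if $mm^\dag$ is a test.
\item Let $d$ and $d'$ be tests on $X$ and $X'$, and let $t\: X \to X'$. If $t$ maps the states fixed by $d$ to states fixed by $d'$, and $t^\dag$ maps the states fixed by $d'$ to states fixed by $d$, then $td = d't$. If $td = d't$, then $t d^\perp = d'^\perp t$.
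\item If $e$ is a test, then so is $e \tensor \id$. If $e$ and $f$ are tests with $ef = 0$, then $e + f$ is a test.
\item Let $m\: A \to X$ be a dagger kernel. If $e$ is a test on $A$, then $m e m^\dag$ is a test. If $e$ is a test on $X$ that commutes with $mm^\dag$, then $m^\dag e m$ is a test.
\item Let $m\: A \to X$ be a dagger kernel. Then, $m \tensor \id$ is a dagger kernel, and a morphism $n$ into $A$ is a dagger kernel if and only if $mn$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $m$ is a dagger kernel and $n$ is a dagger kernel of $m^\dag$, then $mm^\dag + nn^\dag = \id$ by axiom C. Conversely, assume that $e$ has a complement $f$, and let $m$ be a dagger kernel of $f$. Then, $e = mm^\dag e$ because $fe = 0$, and $m = (e + f) m = em$. Thus, $e = mm^\dag$. If $f'$ is another complement, then $f = f(e + f') = ff' = (e+f)f' = f'$. Finally, if $m$ is dagger monic and $mm^\dag$ is a test, then $m$ is a kernel of $(mm^\dag)^\perp$.

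(2) The hypotheses give $d'td = td$ and $d t^\dag d' = t^\dag d'$, so $td = d'td = d't$. If $td = d't$, then $d' t d^\perp = 0$ and $d'^\perp t d = 0$, so $t d^\perp = d'^\perp t d^\perp = d'^\perp t$.

The four morphisms in (3) and (4) have the complements $e^\perp \tensor \id$, $e^\perp f^\perp$, $m e^\perp m^\dag + (mm^\dag)^\perp$, and $m^\dag e^\perp m$, respectively. The second of these is self-adjoint by (2). Statement (5) follows from (1), (3), and (4).
\end{proof}

\begin{lemma}\label{equalizer}
Let $e_1, \ldots, e_n$ be tests on $W \tensor X$. There is a test on $W$ that fixes exactly the states $w$ with $e_1(w \tensor \id) = \cdots = e_n(w \tensor \id)$.
\end{lemma}

\begin{proof}
Write $v = w \tensor \id$. If the morphisms $e_j v$ are equal, then $e_i^\perp e_j v = 0$ for all $i$ and $j$. Conversely, assume the latter equations, and let $f = kk^\dag$, where $k$ is a dagger kernel of the tuple $(e_1^\perp, \ldots, e_n^\perp)$. Then, $f e_j v = e_j v$ and $f e_j = (e_j f)^\dag = f$, so $e_j v = fv$ for all $j$. It therefore suffices to apply axiom H to the tuple of the morphisms $e_i^\perp e_j$.
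\end{proof}

Let $(P,e)$ be a processor for $X$. Each pair of states $x, y$ of $X$ labels a \emph{slice}
$$
a = (\id_P \tensor y^\dag)\, e\, (\id_P \tensor x)\: P \to P.
$$
The slices are closed under the dagger, and they determine $e$ by axiom G. For a test $q$ on $X$, we write $a(q)$ for the scalar $y^\dag q x$. An \emph{intertwiner} from $(P,e)$ to $(P',e')$ is a morphism $t$ with $e'(t \tensor \id) = (t \tensor \id)e$. Equivalently, $a't = ta$ whenever $a$ and $a'$ are slices with the same label. Intertwiners are closed under composition and the dagger.

A program for $q$ is just an intertwiner from $(I,q)$. Thus, $p$ is a program for $q$ if and only if $ap = a(q)p$ for all slices $a$, and in this case, $p^\dag a = a(q) p^\dag$. Intertwiners map programs for $q$ to programs for $q$. Programs $p$ and $p'$ for distinct tests $q$ and $q'$ are orthogonal, because $(p^\dag p') q = (p^\dag p') q'$.

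We use three constructions, which are justified by Lemma~\ref{calculus}.
\begin{enumerate}
\item If a test $n = kk^\dag$ on $P$ commutes with all slices, where $k$ is a dagger kernel, then $(k^\dag \tensor \id) e (k \tensor \id)$ makes the domain of $k$ a processor and $k$ an embedding. We call it the \emph{restriction} of $P$ to $n$. It is universal if $n$ fixes a nonzero program for each test.
\item The \emph{sum} of $(P,e)$ and $(P',e')$ is $P \oplus P'$ with the test $(i \tensor \id) e (i^\dag \tensor \id) + (j \tensor \id) e' (j^\dag \tensor \id)$. The inclusions $i$ and $j$ are embeddings.
\item For each object $Y$, letting $e$ act on the outer factors of $P \tensor Y \tensor X$ makes $P \tensor Y$ a processor, whose slices are the morphisms $a \tensor \id_Y$.
\end{enumerate}

\section{Well-pointed toposes and Hilbert spaces}\label{toposes}

A \emph{topos} is a category with finite limits and power objects. It is \emph{well-pointed} if its terminal object is a separator and is not initial, and it has \emph{choice} if every epimorphism splits. A model of \emph{ETCS} is a well-pointed topos with choice and a natural numbers object; see \cite{Lawvere} and \cite[chapter~VI]{MacLaneMoerdijk}.

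We reason in a well-pointed topos $\cat S$ in the customary way, treating its objects as sets and their global elements as elements. The logic is classical. Any formula whose quantifiers range over objects of $\cat S$ defines a subset in $\cat S$, and functions may be defined by their graphs. If some object has an injective endomorphism that is not surjective, then Dedekind's construction yields a natural numbers object $\NN$. Induction and recursion are then available for sets and functions in $\cat S$, and $\cat S$ has a Dedekind-complete ordered field $\RR$, which is unique up to isomorphism. Words such as ``finite'', ``sequence'', and ``complete'' are always interpreted in $\cat S$.

If $\cat S$ is a model of ETCS, then the elementary theory of Hilbert spaces holds in $\cat S$ with its textbook proofs, which do not use the axiom of replacement. We need Zorn's lemma, orthonormal bases, orthogonal projections, tensor products, square roots of positive operators, and the Hellinger--Toeplitz theorem, which states that an everywhere-defined operator with an everywhere-defined adjoint is bounded. After choosing products and tensor products, we obtain dagger symmetric monoidal categories $\cat{Rel}(\cat S)$ and $\cat{Hilb}_\FF(\cat S)$.

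\begin{proposition}\label{soundness}
The categories $\cat{Rel}(\cat S)$ and $\cat{Hilb}_\FF(\cat S)$ in Theorem~\ref{main} satisfy the respective conditions of that theorem.
\end{proposition}

\begin{proof}
For the conditions other than H and P, the verifications in \cite[section~2]{Kornell} apply in $\cat S$, and $\cat{Rel}(\cat S)$ has two scalars because a singleton has two subsets.

In $\cat{Hilb}_\FF(\cat S)$, axiom H is witnessed by the closed subspace of those $x$ with $r(x \tensor y) = 0$ for all $y$. For axiom P, let $T$ be the set of projections on $X$, let $P = \ell^2(T)$, and let $e = \bigoplus_{q \in T} q$. Given any universal processor $P'$, choose a program $p_q$ of norm one for each $q \in T$. These programs are orthonormal, and the resulting isometry $\ell^2(T) \to P'$ is an embedding.

In $\cat{Rel}(\cat S)$, axiom H is witnessed by the set of those $x$ such that no pair $(x,y)$ is in the domain of $r$. A test is a subset, a processor for $X$ is a function from a set $P'$ to the power set of $X$, and it is universal if and only if that function is surjective. A section of this surjection is an embedding of the power set into $P'$.
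\end{proof}

\section{Minimal processors}\label{minimal}

From here through Theorem~\ref{hilbert}, let $\cat C$ satisfy axioms A--H and P. In this section, we fix an object $X$ and a processor $(P,e)$ for $X$ as in axiom P, which we call \emph{minimal}. We show that $P$ has a basis that is indexed by the tests on $X$.

\begin{lemma}\label{unique}
Each test $q$ on $X$ has a program $p_q$ that is a dagger kernel, and every program for $q$ is a scalar multiple of $p_q$.
\end{lemma}

\begin{proof}
Lemma~\ref{equalizer}, applied to $e$ and $\id \tensor q$, provides a test $n$ on $P$ that fixes exactly the programs for $q$. For all slices $a$, we have that $an = a(q)n$ and, taking adjoints, that $na = a(q)n$. Hence, we may restrict $P$ to $n^\perp$. The restriction $P'$ has no nonzero program for $q$. If $p'$ is a program in $P$ for another test, then $(np')^\dag (np') = p'^\dag (n p') = 0$, so $n^\perp$ fixes $p'$. Therefore, the sum of $P'$ and $(I,q)$ is universal, and there is an embedding $m\: P \to P' \oplus I$.

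The programs for $q$ in this sum are the multiples of the inclusion $j\: I \to P' \oplus I$. Thus, each program $p$ for $q$ in $P$ satisfies $mp = \lambda j$ for some scalar $\lambda$, and $p = \lambda p_q$, where $p_q = m^\dag j$. Taking $p$ to be nonzero, we find that $m p_q = j$. By Lemma~\ref{calculus}(5), $p_q$ is a dagger kernel.
\end{proof}

We cannot yet form the span of the programs, so minimality does not directly imply that they are total. Instead, we compare three copies of $P$, as in the usual arguments for the monogamy of perfect correlations.

\begin{proposition}\label{total}
The programs form a total set of states of $P$.
\end{proposition}

\begin{proof}
For $t\: P \to P$ and $i = 1,2,3$, let $t_i$ denote $t$ acting on factor $i$ of $P \tensor P \tensor P$. By Lemma~\ref{equalizer}, there is a test $d$ on $P \tensor P \tensor P$ that fixes exactly the states $w$ with
$$
a_1 w = a_2 w = a_3 w \quad \text{for all slices } a.
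$$
Let $\mathcal T$ consist of all slices and all intertwiners $P \to P$. This set is closed under the dagger.

First, we claim that $t_i$ commutes with $d$ for all $t \in \mathcal T$. By Lemma~\ref{calculus}(2), it suffices to show that $d$ fixes $t_i w$ whenever it fixes $w$. This is clear if $t$ is an intertwiner. If $t$ is a slice, then given indices $j$ and $k$, choose an index $l$ that differs from both. For each slice $a$,
$$
a_j t_i w = a_j t_l w = t_l a_j w = t_l a_k w = a_k t_l w = a_k t_i w.
$$

Second, we claim that a test $n$ on $P$ is the identity if it commutes with $\mathcal T$ and fixes all programs. Indeed, the restriction of $P$ to $n$ is then universal, so there is an embedding $m\: P \to P$ with $nm = m$. Since $m \in \mathcal T$, we have that $n = m^\dag m n = m^\dag n m = \id$.

Third, we claim that $d(\id \tensor \id \tensor v) = 0$ only for $v = 0$. By axiom H, there is a test $z$ on $P$ that fixes exactly the states $v$ satisfying this equation. It commutes with $\mathcal T$ by the first claim and Lemma~\ref{calculus}(2). Let $p$ be a nonzero program. Since $d$ fixes $p \tensor p \tensor p$,
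$$
(p^\dag p)^2\, (zp)^\dag (zp) = (p \tensor p \tensor p)^\dag\, d\, (p \tensor p \tensor zp) = 0,
$$
and so $zp = 0$. By the second claim, $z^\perp = \id$, which proves the third claim.

Now, let $v$ be orthogonal to all programs. By axiom H, there is a test $n$ on $P$ that fixes exactly the states $u$ with $d(u \tensor \id \tensor v) = 0$. Like $z$, it commutes with $\mathcal T$. Let $p$ be a program for $q$, let $y$ be a state of $P$, and put
$$
w = d(p \tensor y \tensor v), \qquad \qquad u = (p^\dag \tensor y^\dag \tensor \id) w.
$$
For each slice $a$, the equation $a_3 w = a_1 w$ gives $au = (p^\dag a \tensor y^\dag \tensor \id) w = a(q) u$. Thus, $u$ is a program, and $w^\dag w = v^\dag u = 0$. Since $y$ was arbitrary, $n$ fixes $p$. We conclude that $n = \id$ by the second claim and that $v = 0$ by the third.
\end{proof}

\begin{lemma}\label{selection}
Let $f$ be a test on $P \tensor Y$. Assume that for each test $q$ on $X$, there is a nonzero test $f_q$ on $Y$ with $f(p_q \tensor \id) = p_q \tensor f_q$. Then, there are a morphism $m\: P \to P \tensor Y$ and dagger kernels $y_q\: I \to Y$ such that $m p_q = p_q \tensor y_q$ and $f_q y_q = y_q$ for all $q$.
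\end{lemma}

\begin{proof}
For each slice $a$ of $P$, we have that $f^\perp (a \tensor \id) f (p_q \tensor \id) = a(q) f^\perp f (p_q \tensor \id) = 0$. Hence, $f^\perp(a \tensor \id) f = 0$ by Proposition~\ref{total} and Lemma~\ref{basic}. By Lemma~\ref{calculus}(2), $f$ commutes with the slices of the processor $P \tensor Y$. The restriction of this processor to $f$ is universal, because $f$ fixes the program $p_q \tensor y$ whenever $f_q$ fixes $y$. We obtain an embedding $m\: P \to P \tensor Y$ with $fm = m$.

For each state $y$ of $Y$, the state $(\id \tensor y^\dag) m p_q$ is a program for $q$, so it is fixed by $p_q p_q^\dag$. It follows that $m p_q = (p_q p_q^\dag \tensor \id) m p_q = p_q \tensor y_q$, where $y_q = (p_q^\dag \tensor \id) m p_q$. The state $y_q$ is a dagger kernel by Lemma~\ref{calculus}(5), and $f_q y_q = y_q$ because $fm = m$.
\end{proof}

\begin{definition}\label{basis}
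A \emph{basis} of an object $Q$ is a total set $B$ of pairwise-orthogonal dagger kernels $I \to Q$ for which there is a morphism $\delta\: Q \to Q \tensor Q$ with $\delta p = p \tensor p$ for all $p \in B$. A function $\varphi\: B \to \cat C(Y,Z)$ is \emph{controlled} by a morphism $F\: Q \tensor Y \to Q \tensor Z$ if
$$
F(p \tensor \id_Y) = p \tensor \varphi(p) \quad \text{for all } p \in B.
$$
\end{definition}

\begin{theorem}\label{power}
The object $P$ has a basis that consists of one program $\name q$ for each test $q$ on $X$. The functions $\name q \mapsto q$ and $\name q \mapsto q^\perp$ are controlled. There is also a controlled function $\name q \mapsto c(q) \in \cat C(I,X)$ such that $c(q)$ is a dagger kernel fixed by $q$ whenever $q \neq 0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{equalizer}, there is a test $d$ on $P \tensor P$ that fixes exactly the states $w$ with $(a \tensor \id) w = (\id \tensor a) w$ for all slices $a$. It fixes $p_q \tensor p_q$, and if it fixes $w$, then $(p_q^\dag \tensor \id) w$ is a program for $q$. By Lemma~\ref{calculus}(2), $d(p_q \tensor \id) = p_q \tensor p_q p_q^\dag$. Lemma~\ref{selection} provides a morphism $\delta\: P \to P \tensor P$ and dagger kernels $\name q = \lambda_q p_q$ with $\delta p_q = p_q \tensor \name q$. Multiplying by $\lambda_q$, we find that $\delta \name q = \name q \tensor \name q$. The states $\name q$ form a basis by Lemma~\ref{unique} and Proposition~\ref{total}.

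The first two functions are controlled by $e$ and, by Lemma~\ref{calculus}(2), by $e^\perp$. If $X$ is a zero object, let $c = 0$. Otherwise, apply Lemma~\ref{selection} to the test $f = e + p_0 p_0^\dag \tensor \id_X$, for which $f_0 = \id_X$ and $f_q = q$ when $q \neq 0$, and let $c(q) = y_q$.
\end{proof}

We choose such data for every object $X$, and we identify the set $T(X)$ of tests on $X$ with this basis.

\section{The topos of bases}\label{bases}

In this section, we show that the bases in $\cat C$ are the objects of a well-pointed topos. If $B$ and $B'$ are bases of $P$ and $P'$, then the states $p \tensor p'$ form a basis of $P \tensor P'$ by Lemmas~\ref{basic} and~\ref{calculus}(5). We identify it with $B \times B'$. The set $\{\id_I\}$ is a basis of $I$.

\begin{lemma}\label{controlled}
Let $B$ be a basis of $P$.
\begin{enumerate}
\item If $F$ controls $\varphi$, then $F^\dag$ controls $p \mapsto \varphi(p)^\dag$.
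\item Constant functions and the inclusion $B \to \cat C(I,P)$ are controlled. Controlled functions are closed under pointwise composition, sum, and monoidal product. On products of bases, they are closed under permuting variables and adding dummy variables.
\item If $\delta$ is as in Definition~\ref{basis}, then $B$ is the set of nonzero states $v$ with $\delta v = v \tensor v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p \in B$. The morphism $(p^\dag \tensor \id) F ((pp^\dag)^\perp \tensor \id)$ annihilates $p' \tensor \id$ for all $p' \in B$, so it is zero. Hence, $(p^\dag \tensor \id) F = (p^\dag \tensor \id) F (pp^\dag \tensor \id) = p^\dag \tensor \varphi(p)$, and we take adjoints.

(2) The constant $r$ is controlled by $\id_P \tensor r$, and the inclusion is controlled by $\delta$. Composites and sums are controlled by composites and sums. If $F$ controls $\varphi$, then $F \tensor \id$ controls $p \mapsto \varphi(p) \tensor \id$, and general monoidal products are composites of such functions with constant braidings. To add a dummy variable, use $\id \tensor F$, and to permute variables, conjugate by a braiding.

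(3) By (1), $\delta^\dag(p \tensor p') = (p^\dag p') p$ for $p, p' \in B$. If $\delta v = v \tensor v$, it follows that $(p^\dag v)^2 = p^\dag v$ and that $(p^\dag v)(p'^\dag v) = 0$ for $p \neq p'$. If also $v \neq 0$, then $p^\dag v = 1$ for one $p \in B$, and $v$ is orthogonal to the others. By totality, $(pp^\dag)^\perp v = 0$, so $v = p$.
\end{proof}

\begin{definition}
A subset of a basis $B$ is \emph{admissible} if its characteristic function $B \to \{0,1\} \subseteq \cat C(I,I)$ is controlled.
\end{definition}

\begin{lemma}\label{zero}
If $\varphi$ is a controlled function on $B$, then $\{p \in B \mid \varphi(p) = 0\}$ is admissible. The characteristic function of each admissible set $U$ is controlled by a unique test $[U]$.
\end{lemma}

\begin{proof}
Let $F$ control $\varphi$. By axiom H, there is a test $u$ that fixes exactly the states $y$ with $F(y \tensor \id) = 0$. If $\varphi(p) = 0$, then $up = p$. If $\varphi(p) \neq 0$, then the equation $0 = (p^\dag \tensor \id) F (up \tensor \id) = (p^\dag u p) \varphi(p)$ shows that $p^\dag u p = 0$ and hence that $up = 0$. Thus, the test $u$ controls the characteristic function of the zero set of $\varphi$.

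In particular, the complement of an admissible set $U$ is admissible, and applying the same argument to this complement yields a test $[U]$. If $u$ and $u'$ are two such tests, then $u^\perp u'$ and $u'^\perp u$ annihilate $B$. Hence, $u' = uu'$ and $u = u'u$, and $u' = (uu')^\dag = u$.
\end{proof}

\begin{proposition}\label{comprehension}
Let $U \subseteq B_1 \times \cdots \times B_n$ be defined by a first-order formula whose quantifiers range over bases, whose parameters are elements of bases, and whose atomic formulas are equalities and admissible relations. Then, $U$ is admissible.
\end{proposition}

\begin{proof}
Admissible sets are closed under complements by Lemma~\ref{zero}. They are closed under intersections, permutations of variables, and the addition of dummy variables by Lemma~\ref{controlled}. The equality relation and the singleton $\{p_0\}$ have the controlled characteristic functions $(p,p') \mapsto p^\dag p'$ and $p \mapsto p_0^\dag p$. Repeated variables and parameters can be eliminated using these relations and quantifiers, so it remains to treat the universal quantifier.

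Let $U \subseteq B \times B'$ be admissible, and let $G = [U]^\perp$. For $p \in B$, let $G_p = (p^\dag \tensor \id) G (p \tensor \id)$. The morphism $((pp^\dag)^\perp \tensor \id) G (p \tensor \id)$ annihilates $B'$, so it is zero, and $G(p \tensor \id) = p \tensor G_p$. Thus, $p \mapsto G_p$ is controlled. Since $B'$ is total, $G_p = 0$ if and only if $(p,p') \in U$ for all $p' \in B'$. The set of such $p$ is admissible by Lemma~\ref{zero}.
\end{proof}

\begin{definition}
Let $\cat S(\cat C)$ be the category whose objects are the bases of objects of $\cat C$ and whose morphisms are the functions with admissible graphs.
\end{definition}

\begin{theorem}\label{topos}
$\cat S(\cat C)$ is a well-pointed topos. The global elements of a basis are its elements, and its subobjects are its admissible subsets.
\end{theorem}

\begin{proof}
By Proposition~\ref{comprehension}, $\cat S(\cat C)$ is a category with terminal object $\{\id_I\}$ and products $B \times B'$, and the global elements of $B$ are its elements. In particular, the terminal object is a separator, and the monomorphisms are the injective morphisms. The terminal object is not initial, because a zero object has an empty basis.

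Let $U \subseteq B$ be admissible, and write $[U] = mm^\dag$ for a dagger kernel $m$. The states $m^\dag p$, for $p \in U$, are dagger kernels by Lemma~\ref{calculus}(5). They are pairwise orthogonal and total, and they are copied by $(m^\dag \tensor m^\dag) \delta m$, so they form a basis. The injection $y \mapsto my$ from this basis onto $U$ has the admissible graph $\{(y,p) \mid p^\dag m y \neq 0\}$. Thus, each admissible subset is the image of a monomorphism. Conversely, the image of a monomorphism is admissible, and a morphism factors through a monomorphism whenever it does so as a function, both by Proposition~\ref{comprehension}. This identifies the subobjects and provides equalizers.

Let $B$ be a basis of $P$. By Theorem~\ref{power}, Lemma~\ref{zero}, and Proposition~\ref{comprehension}, the set
$$
\mathcal P B = \{ q \in T(P) \mid qp = 0 \text{ or } q^\perp p = 0 \text{ for each } p \in B\}
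$$
is admissible, and so is the membership relation $q^\perp p = 0$ between $B$ and $\mathcal P B$. The elements of $\mathcal P B$ are exactly the tests $[U]$ for admissible $U \subseteq B$. If $R \subseteq B' \times B$ is admissible, then each section $R_{p'} \subseteq B$ is admissible, and $p' \mapsto [R_{p'}]$ is the unique function that classifies $R$. Its graph is defined by the formula $\forall p\, ((p',p) \in R \leftrightarrow q^\perp p = 0)$, so it is a morphism. Therefore, $\mathcal P B$ is a power object.
\end{proof}

From now on, we write $\cat S = \cat S(\cat C)$, and we regard admissible subsets as objects of $\cat S$.

\section{Real numbers and the axiom of choice}\label{reals}

In this section, we additionally assume that every dagger monomorphism is a kernel. We show that $\cat S$ is a model of ETCS whose real or complex numbers are the scalars of $\cat C$. The first lemma adapts an argument from the proof of \cite[Theorem~1.1]{Kornell}.

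\begin{lemma}\label{field}
The scalars form a field $K$ in which $2 \neq 0$.
\end{lemma}

\begin{proof}
The diagonal $\Delta\: I \to I \oplus I$ is nonzero, so $2 = \Delta^\dag \Delta$ is nonzero and hence invertible. The state $w = (\frac12, \frac12, \frac12, \frac12)$ of $I \oplus I \oplus I \oplus I$ is dagger monic, so $ww^\dag$ is a test. An off-diagonal entry of the equation $ww^\dag + (ww^\dag)^\perp = \id$ shows that $\frac14$ has an additive inverse.
\end{proof}

It follows that morphisms can be subtracted and that every self-adjoint idempotent is a test. For scalars, we write $\bar \lambda = \lambda^\dag$ and $|\lambda|^2 = \bar\lambda \lambda$.

Let $V(X) = \cat C(I,X)$. We encode $v \in V(X)$ by the test
$$
\frac{1}{1 + v^\dag v} \begin{pmatrix} 1 & v^\dag \\ v & v v^\dag \end{pmatrix}
$$
on $I \oplus X$; the denominator is nonzero by Lemma~\ref{basic}. A test $g$ on $I \oplus X$ is such a code if and only if $g_{11} \neq 0$ and $g_{11} g_{22} = g_{21} g_{12}$, and then $v = g_{21}/g_{11}$. The entries of $g$ are controlled functions of $g$, so the codes form an admissible subset of $T(I \oplus X)$. In this way, $V(X)$ becomes an object of $\cat S$. In particular, so does $K = V(I)$.

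Consider an equation that is built by composition, addition, the dagger, and the monoidal product from controlled functions and from variables that range over sets $V(X)$. After substituting $g_{21}/g_{11}$ for each such variable and clearing denominators, we see from Lemmas~\ref{controlled} and~\ref{zero} that its solution set is admissible. Therefore, the following are all functions in $\cat S$:
\begin{itemize}
\item the operations of $K$, the vector space operations of $V(X)$, and the form $(v,w) \mapsto v^\dag w$;
\item the function $(v,w) \mapsto v \tensor w$ and, for each morphism $r$, the function $V(r)\: v \mapsto rv$;
\item the action of $T(X)$ on $V(X)$ and the function $c\: T(X) \to V(X)$;
\item the inclusion $B \to V(P)$ of each basis $B$ of an object $P$.
\end{itemize}
We may thus reason about these structures in $\cat S$, as in section~\ref{toposes}. Until Proposition~\ref{choice} is proved, we do so without choice.

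\begin{lemma}\label{isometry}
Let $B$ be a basis of $P$, and let $p \mapsto x_p$ be an orthonormal family $B \to V(X)$ in $\cat S$. Then, there is a dagger monomorphism $w\: P \to X$ with $wp = x_p$ for all $p \in B$.
\end{lemma}

\begin{proof}
First, let $U \subseteq V(Y)$ be any subset in $\cat S$. The function on $T(I \oplus Y)$ that maps $g$ to $g_{12}$ if $g$ encodes an element of $U$, and to $0$ otherwise, is controlled by some morphism $F$. A state $y$ is orthogonal to $U$ if and only if $F(\id \tensor y) = 0$. By axiom H, there is a test on $Y$ that fixes exactly the states that are orthogonal to $U$.

Let $q$ be this test for $Y = P \oplus X$ and $U = \{(p, -x_p) \mid p \in B\}$. It fixes $(p,x_p)$ and annihilates $(p,-x_p)$, so it maps $(p,0)$ to $\frac12 (p,x_p)$. Hence, $w = 2 q_{21}$ satisfies $wp = x_p$. Since $p'^\dag (w^\dag w - \id) p = 0$ for all $p, p' \in B$, we have that $w^\dag w = \id$.
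\end{proof}

Let $K_0$ be the field of self-adjoint scalars, and let $K_+ = \{|\lambda|^2 \mid \lambda \in K\}$.

\begin{lemma}\label{roots}
For every state $v$, we have that $v^\dag v \in K_+$. There is a function $s\: K_+ \to K$ in $\cat S$ such that $|s(a)|^2 = a$ for all $a \in K_+$.
\end{lemma}

\begin{proof}
For $v \neq 0$, let $q_v = vv^\dag / (v^\dag v)$, and let $\rho(v) = c(q_v)^\dag v$. The state $c(q_v)$ is a dagger monic multiple of $v$, so $v = \rho(v) c(q_v)$ and $v^\dag v = |\rho(v)|^2$. It remains to define a state $z_a$ with $z_a^\dag z_a = a$ as a function of nonzero $a \in K_+$, for then we may put $s(a) = \rho(z_a)$ and $s(0) = 0$.

Being an object of $\cat S$, the set $K$ indexes a basis $\{b_\lambda \mid \lambda \in K\}$ of some object $L$. Let $\Lambda_a = \{\lambda \mid |\lambda|^2 = a\}$, and let $y_a = c([\Lambda_a])$. We define $z_a \in V(L)$ by the equations
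$$
b_\lambda^\dag z_a = \lambda\, b_\lambda^\dag y_a \quad \text{for all } \lambda \in K.
$$
By totality, there is at most one solution. To see that there is one, fix $a$ and take any $\mu \in \Lambda_a$. Let $\theta_\lambda = \lambda/\mu$ for $\lambda \in \Lambda_a$, and let $\theta_\lambda = 1$ otherwise. By Lemma~\ref{isometry}, there is a dagger monomorphism $w$ with $w b_\lambda = \theta_\lambda b_\lambda$, and by Lemma~\ref{controlled}(1), $b_\lambda^\dag w = \theta_\lambda b_\lambda^\dag$. Since $b_\lambda^\dag y_a = 0$ for $\lambda \notin \Lambda_a$, the state $z_a = \mu w y_a$ is a solution, and $z_a^\dag z_a = |\mu|^2 = a$.
\end{proof}

The set $K_+$ is closed under products and under inverses of nonzero elements. Applying Lemmas~\ref{roots} and~\ref{basic} to states of $I \oplus I$, we find that it is closed under sums and that $K_+ \cap -K_+ = \{0\}$. We partially order $K_0$ by $a \leq b$ if $b - a \in K_+$.

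The function $a \mapsto a + 1$ on $K_+$ is injective and omits $0$. Therefore, $\cat S$ has a natural numbers object $\NN$. It indexes a basis $\{g_n \mid n \in \NN\}$ of some object $N$.

\begin{lemma}\label{sums}
Let $(\xi_n)$ be a sequence of scalars in $\cat S$ such that the sums $a_n = \sum_{k<n} |\xi_k|^2$ are bounded above in $K_0$. Then, there is a unique $x \in V(N)$ with $g_n^\dag x = \xi_n$ for all $n$, and $x^\dag x = \sup_n a_n$.
\end{lemma}

\begin{proof}
Uniqueness follows from totality. If $x$ exists, then $x^\dag x - a_n = y^\dag y \geq 0$, where $y = x - \sum_{k<n} \xi_k g_k$. It therefore suffices to construct, for each upper bound $b$, a solution $x$ with $x^\dag x \leq b$. If $b = a_n$ for some $n$, then $\xi_k = 0$ for $k \geq n$, and a finite sum is such a solution.

Otherwise, the scalars $b_n = b - a_n$ are nonzero elements of $K_+$. Define by recursion
$$
v_0 = s(b)\, g_0, \qquad f_n = \frac{\bar \xi_n}{b_n}\, v_n + s\Big(\frac{b_{n+1}}{b_n}\Big)\, g_{n+1}, \qquad v_{n+1} = v_n - \xi_n f_n.
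$$
We claim that the states $f_0, \ldots, f_{n-1}, v_n$ are orthogonal to each other and to $g_k$ for $k > n$, that $f_k^\dag f_k = 1$ for $k < n$, and that $v_n^\dag v_n = b_n$. This holds for $n = 0$. If it holds for $n$, then
$$
f_n^\dag f_n = \frac{|\xi_n|^2 + b_{n+1}}{b_n} = 1, \qquad f_n^\dag v_n = \xi_n, \qquad f_n^\dag v_{n+1} = 0, \qquad v_{n+1}^\dag v_{n+1} = b_n - |\xi_n|^2 = b_{n+1}.
$$
The remaining orthogonality relations hold because $f_n$ and $v_{n+1}$ are linear combinations of $v_n$ and $g_{n+1}$. The claim follows by induction.

By Lemma~\ref{isometry}, there is a dagger monomorphism $w\: N \to N$ with $w g_n = f_n$. Let $x = w^\dag v_0$. Since $v_0 = v_n + \sum_{k<n} \xi_k f_k$, we have that $g_n^\dag x = f_n^\dag v_0 = \xi_n$. Finally, $b - x^\dag x = y^\dag y \geq 0$, where $y = (\id - ww^\dag) v_0$.
\end{proof}

\begin{proposition}\label{scalars}
In $\cat S$, the involutive field $K$ is isomorphic to $\RR$ with the trivial involution or to $\CC$ with complex conjugation.
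\end{proposition}

\begin{proof}
Every bounded increasing sequence $(a_n)$ in $K_0$ has a supremum, by Lemma~\ref{sums} for $\xi_n = s(a_{n+1} - a_n)$. Hence, every bounded decreasing sequence has an infimum. That $K_0 \cong \RR$ is now DeMarr's theorem \cite{DeMarr}. We include a proof to show that no choice is needed.

Let $a \in K_+$ be nonzero, let $t_n = 1 + a + \cdots + a^n$, and let $\varepsilon = \inf_n t_n^{-1} \geq 0$. We have that $1 - a = (1 - a^{n+1}) t_n^{-1} \leq t_n^{-1}$ for all $n$. If $\varepsilon = 0$, it follows that $a \geq 1$. If $\varepsilon \neq 0$, then $t_n \leq \varepsilon^{-1}$, so $t = \sup_n t_n$ exists. The order automorphism $x \mapsto 1 + ax$ maps $t_n$ to $t_{n+1}$, so $t = 1 + at$, and $1 - a = t^{-1} \geq 0$. Thus, $a$ is comparable to $1$, and consequently, any two elements of $K_+$ are comparable. Each $a \in K_0$ is the difference of $(a+1)^2/4$ and $(a-1)^2/4$, so $K_0$ is totally ordered.

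The field $K_0$ is Archimedean, because a supremum $t$ of the natural numbers would satisfy $t = t + 1$. Let $U \subseteq K_0$ be nonempty and bounded above, and let $a_n$ be the largest integer multiple of $2^{-n}$ that is not an upper bound of $U$. Then, $\sup_n a_n$ is the supremum of $U$. Therefore, $K_0 \cong \RR$.

If $K \neq K_0$, then some $j = \lambda - \bar\lambda$ is nonzero. It satisfies $\bar j = -j$ and $-j^2 = |j|^2 > 0$, so a real multiple $i$ of $j$ satisfies $\bar i = -i$ and $i^2 = -1$. Decomposing each scalar into its self-adjoint and skew-adjoint parts, we find that $K = K_0 \oplus K_0 i$.
\end{proof}

We write $\FF$ for $K$ from now on. Each $V(X)$ is an inner product space over $\FF$ in $\cat S$.

\begin{proposition}\label{choice}
$\cat S$ has choice, and thus it is a model of ETCS.
\end{proposition}

\begin{proof}
Let $B$ be a basis of $P$. Order $\FF$ lexicographically by modulus, then real part, and then imaginary part. For a nonzero state $v$ of $P$, some coefficient $p^\dag v$ is nonzero, and by Bessel's inequality, only finitely many coefficients have at least its modulus. Hence, $p \mapsto p^\dag v$ attains a maximum in this order, and it does so on a nonempty finite set $M(v)$ on which the coefficients are nonzero.

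For each nonempty $U \subseteq B$, we define a nonempty finite set $U' \subseteq U$. If $U$ is infinite, let $U' = M(c([U]))$. If $U$ is a singleton, let $U' = U$. If $U$ has $n \geq 2$ elements, let $\sigma = \sum_{p \in U} p$, and let $U' = M(c(q))$, where $q$ is the nonzero test $[U] - \sigma \sigma^\dag / n$. In the last case, the coefficients of $c(q)$ vanish outside $U$, sum to zero, and are not all zero. Thus, they are not constant on $U$, and $U' \neq U$.

The sequence $U, U', U'', \ldots$ therefore stabilizes at a singleton. This defines a choice function on the nonempty subsets of $B$, which splits every epimorphism with domain $B$.
\end{proof}

\section{Characterizations of $\cat{Rel}$ and $\cat{Hilb}$}\label{characterizations}

We now assume only axioms A--H and P, and we recover $\cat C$ from $\cat S$ in each of the two cases of Theorem~\ref{main}. The functor in the first case is the analog of the functor in \cite[section~5]{Kornell}.

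\begin{theorem}\label{relations}
If every object has a dagger dual and the only scalars are $0$ and $1$, then $\cat S$ has choice, and $\cat C$ is equivalent to $\cat{Rel}(\cat S)$.
\end{theorem}

\begin{proof}
As in Lemma~\ref{field}, $1 + 1 \neq 0$, so $1 + 1 = 1$. Addition is therefore idempotent, and $r + s = 0$ implies that $r = r + r + s = 0$. Let $E(X)$ be the set of dagger kernels $I \to X$. If $x, y \in E(X)$ and $x^\dag y = 1$, then $y = x + (xx^\dag)^\perp y$, so $x + y = y$, and symmetrically, $x + y = x$. Thus, distinct elements of $E(X)$ are orthogonal.

For a state $v$ of $X$, let $n_v$ be the test that fixes exactly the states orthogonal to $v$. If $v \neq 0$, then $n_v^\perp \neq 0$, and $c(n_v^\perp)$ is an element of $E(X)$ that is not orthogonal to $v$. Hence, $E(X)$ is total. We claim that for all states $v$ and $w$ of $X$,
\begin{equation}\label{composition}
v^\dag w = 1 \quad \Longleftrightarrow \quad v^\dag x = 1 \text{ and } x^\dag w = 1 \text{ for some } x \in E(X).
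\end{equation}
Given such an $x$, we have that $v^\dag w = 1 + v^\dag (xx^\dag)^\perp w = 1$. Assume that there is none, and let $x \in E(X)$. If $v^\dag x = 0$, then $n_v^\perp x = 0$. Otherwise, $x^\dag w = 0$, and $n_v^\perp x$ is a multiple of $x$ because $(xx^\dag)^\perp n_v x + (xx^\dag)^\perp n_v^\perp x = 0$. In both cases, $x^\dag n_v^\perp w = 0$. By totality, $n_v$ fixes $w$, which proves \eqref{composition}.

Each object $P$ with a basis $B$ has a state $\top$ such that $p^\dag \top = 1$ for all $p \in B$. Indeed, let $\top$ be the partial trace of $\delta\: P \to P \tensor P$ over the second factor, which exists because $P$ has a dual. By Lemma~\ref{controlled}(1) and the cyclicity of the trace, $p^\dag \top = \Tr((p^\dag \tensor \id)\delta) = \Tr(pp^\dag) = 1$.

Next, we show that $E(X)$ is a basis. Let $P$ be the minimal processor for $X$, and let $m$ control $c$. Order the tests by $q' \leq q$ if $q^\perp q' = 0$. The set $A \subseteq T(X)$ of minimal nonzero tests is admissible. Its elements are the tests $xx^\dag$ for $x \in E(X)$, and $c(xx^\dag) = x$. The morphism $t = (\top^\dag \tensor \id) m [A]$ maps $\name{xx^\dag}$ to $x$ and annihilates the other elements of the basis of $P$. By totality, $t^\dag x = \name{xx^\dag}$. Therefore, $(t \tensor t) \delta t^\dag$ copies the elements of $E(X)$. Any basis of $X$ is a total subset of $E(X)$, so $E(X)$ is the only basis of $X$.

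For $r\: X \to Y$, the relation $E(r) = \{(x,y) \mid y^\dag r x = 1\}$ is admissible. By \eqref{composition}, $E$ is a dagger functor $\cat C \to \cat{Rel}(\cat S)$. Also by \eqref{composition}, $E(r)$ determines $w^\dag r v$ for all states $v$ and $w$, so $E$ is faithful. For admissible $R \subseteq E(X) \times E(Y)$, the morphism $r = (\top^\dag \tensor \id_Y) [R] (\id_X \tensor \top)$ satisfies $y^\dag r x = (\top \tensor y)^\dag [R] (x \tensor \top)$, and by \eqref{composition}, this scalar is $1$ exactly when $(x,y) \in R$. Thus, $E$ is full. By the uniqueness of bases, $E$ is surjective on objects, and $(x,y) \mapsto x \tensor y$ is a bijection $E(X) \times E(Y) \to E(X \tensor Y)$. These bijections are natural, and they respect the associators, unitors, and braidings by the naturality of those morphisms in $\cat C$.

Finally, if $U \subseteq E(X)$ is admissible and nonempty, then $c([U])$ is an element of $E(X)$ that is fixed by $[U]$, so it is in $U$. The graph of this choice function is defined by $x^\dag c([U]) \neq 0$, so it is admissible.
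\end{proof}

Now that $\cat S$ is available, the second case can be completed along the lines of \cite{HeunenKornell}, with Lemma~\ref{isometry} in place of directed colimits.

\begin{theorem}\label{hilbert}
If every dagger monomorphism is a kernel, then $\cat S$ is a model of ETCS, and $V$ is an equivalence $\cat C \to \cat{Hilb}_\FF(\cat S)$ for $\FF = \RR$ or $\FF = \CC$.
\end{theorem}

\begin{proof}
We reason in $\cat S$, using Propositions~\ref{scalars} and~\ref{choice}. Let $B$ be a basis of $P$. By Bessel's inequality and totality, $v \mapsto (p^\dag v)_{p \in B}$ is a linear injection $V(P) \to \ell^2(B)$. We claim that each $\xi \in \ell^2(B)$ has a preimage of the same norm. This is clear if $\xi$ has finite support. Otherwise, enumerate its support without repetition as $(p_n)$. Lemma~\ref{sums} provides $x \in V(N)$ with $g_n^\dag x = \xi(p_n)$ and $x^\dag x = \|\xi\|^2$, and Lemma~\ref{isometry} provides a dagger monomorphism $w$ with $w g_n = p_n$. We have that $w^\dag p_n = g_n$ and, by totality, that $w^\dag p = 0$ for all other $p \in B$. Thus, $wx$ is the desired preimage, and $V(P)$ is unitarily isomorphic to $\ell^2(B)$.

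Let $X$ be any object. By Zorn's lemma, $V(X)$ has a maximal orthonormal subset, which is total. As an object of $\cat S$, this subset is indexed by a basis of some object $P$, and Lemma~\ref{isometry} provides a corresponding dagger monomorphism $w\: P \to X$. The morphism $\id - ww^\dag$ annihilates a total set, so $w$ is a dagger isomorphism. Therefore, $V(X)$ is a Hilbert space.

Each operator $V(r)$ has the adjoint $V(r^\dag)$, so it is bounded by the Hellinger--Toeplitz theorem. Thus, $V$ is a dagger functor into $\cat{Hilb}_\FF(\cat S)$, and it is faithful by axiom G. Every Hilbert space in $\cat S$ is unitarily isomorphic to $\ell^2(B)$ for some object $B$ of $\cat S$ and hence to some $V(P)$.

We show that $V$ is full. Since every object is dagger isomorphic to an object with a basis, Lemma~\ref{isometry} and continuity imply that every linear isometry $V(X) \to V(Y)$ is in the image of $V$. Each contraction $A\: V(X) \to V(Y)$ is the first component of the isometry
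$$
(A, (1 - A^\dag A)^{1/2})\: V(X) \to V(Y) \oplus V(X) \cong V(Y \oplus X),
$$
and each bounded operator is a scalar multiple of a contraction.

Finally, the bilinear function $(v,w) \mapsto v \tensor w$ satisfies $(v \tensor w)^\dag (v' \tensor w') = (v^\dag v')(w^\dag w')$, so it induces an isometry $V(X) \tensor V(Y) \to V(X \tensor Y)$. Its range is total by axiom G, so it is unitary. We also have that $V(I) = \FF$. Naturality and compatibility with the associators, unitors, and braidings hold on elementary tensors and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are invariant under equivalence, so they are necessary by Proposition~\ref{soundness}. They are sufficient by Theorems~\ref{topos}, \ref{relations}, and~\ref{hilbert}.

For uniqueness, let $\cat S'$ be a model of ETCS. By Lemma~\ref{controlled}(3), a basis in $\cat{Hilb}_\FF(\cat S')$ is a subset in $\cat S'$, and so it is an orthonormal basis there. Conversely, each orthonormal basis is copied by an isometry. The admissible subsets of a basis are exactly its subsets in $\cat S'$, because these correspond to diagonal projections. Every object $A$ of $\cat S'$ indexes a basis of $\ell^2(A)$, so $\cat S(\cat{Hilb}_\FF(\cat S')) \simeq \cat S'$. Similarly, for a well-pointed topos $\cat S'$ with choice, the only basis of an object of $\cat{Rel}(\cat S')$ consists of its singletons, and $\cat S(\cat{Rel}(\cat S')) \simeq \cat S'$. The construction of $\cat S(\cat C)$ respects equivalence, so $\cat C$ determines the topos in both cases.
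\end{proof}

Let $\mathrm{H}_\RR$ be the finite first-order theory that consists of the axioms for a dagger symmetric monoidal category, the conditions in Theorem~\ref{main}(ii), and the statement that every scalar is self-adjoint. Let $\mathrm{H}_\CC$ be the same theory with the last statement negated. As is usual in categorical foundations, we consider sentences in which morphism variables are typed by their domains and codomains and in which equality is asserted only between parallel morphisms. The truth of such a sentence is invariant under equivalence.

\begin{corollary}\label{translation}
Let $\FF = \RR$ or $\FF = \CC$. There are computable translations $\varphi \mapsto \varphi^*$, from sentences about categories to sentences about dagger symmetric monoidal categories, and $\psi \mapsto \psi_*$, in the opposite direction, such that
\begin{enumerate}
\item ETCS proves $\varphi$ if and only if $\mathrm H_\FF$ proves $\varphi^*$;
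\item $\mathrm H_\FF$ proves $\psi$ if and only if ETCS proves $\psi_*$;
\item ETCS proves $\varphi \leftrightarrow (\varphi^*)_*$, and $\mathrm H_\FF$ proves $\psi \leftrightarrow (\psi_*)^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{controlled}(3), an object of $\cat S(\cat C)$ is specified by a pair $(P,\delta)$ that satisfies a first-order condition. A morphism is specified by the test of its graph, and identities and composition are first-order definable. Thus, there is a sentence $\varphi^*$ that holds in $\cat C$ if and only if $\varphi$ holds in $\cat S(\cat C)$.

Likewise, Hilbert spaces and operators in a model $\cat S'$ of ETCS are specified by finite tuples of objects and morphisms that satisfy first-order conditions. The finitely many tensor products that occur in a sentence $\psi$ can be introduced by existential quantifiers; they are unique up to canonical unitaries, so the choice of witnesses is immaterial. Thus, there is a sentence $\psi_*$ that holds in $\cat S'$ if and only if $\psi$ holds in $\cat{Hilb}_\FF(\cat S')$.

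We have shown that $\cat C \simeq \cat{Hilb}_\FF(\cat S(\cat C))$ for all models of $\mathrm H_\FF$ and that $\cat S' \simeq \cat S(\cat{Hilb}_\FF(\cat S'))$ for all models of ETCS. The three claims follow by G\"odel's completeness theorem.
\end{proof}

In particular, $\mathrm H_\FF$ and ETCS are equiconsistent, and every sentence about the category of Hilbert spaces that is provable in ETCS follows from $\mathrm H_\FF$ by logic alone. Extensions of the two theories correspond as well. For example, adding the translation of the replacement scheme of \cite{McLarty} yields a theory of Hilbert spaces with the strength of ZFC. We also obtain an analog of Zermelo's description of the models of second-order set theory \cite{Zermelo}.

\begin{corollary}\label{standard}
A dagger symmetric monoidal category is a model of $\mathrm H_\FF$ in which every set of tests on an object has a greatest lower bound if and only if it is equivalent to the category of Hilbert spaces over $\FF$ of dimension less than $\kappa$, for some uncountable strong limit cardinal $\kappa$.
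\end{corollary}

\begin{proof}
For such $\kappa$, the sets of cardinality less than $\kappa$ form a model $\cat{Set}_\kappa$ of ETCS, whose Hilbert spaces are the ordinary Hilbert spaces of dimension less than $\kappa$. This proves the backward implication.

For the forward implication, let $U$ be an arbitrary subset of a basis $B$, and let $u$ be the greatest lower bound of the tests $(pp^\dag)^\perp$ for $p \in B \setminus U$. Then, $up = 0$ for $p \notin U$. For $p \in U$, the test $pp^\dag$ is a lower bound, so $up = p$. Thus, every subset of a basis is admissible. It follows that $\cat S(\cat C)$ is equivalent to a full subcategory of $\cat{Set}$ that contains an infinite set and is closed, up to isomorphism, under subsets and power sets. Hence, $\cat S(\cat C) \simeq \cat{Set}_\kappa$ for an uncountable strong limit cardinal $\kappa$, and Theorem~\ref{hilbert} applies.
\end{proof}

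\begin{remark}
Finite-dimensional Hilbert spaces satisfy every condition in Theorem~\ref{main}(ii) except axiom P. Finite matrices over $[0,\infty)$ satisfy every condition in Theorem~\ref{main}(i) except the condition on scalars. We do not know whether axiom H follows from the other axioms. Finally, finite sets and relations satisfy all the conditions in Theorem~\ref{main}(i), so axiom P yields an infinite set only in the second case of the theorem. The reason is that $I \oplus I$ has four tests in $\cat{Rel}$ but infinitely many in $\cat{Hilb}_\FF$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AbramskyHeunen} S.~Abramsky and C.~Heunen, \emph{H*-algebras and nonunital Frobenius algebras: first steps in infinite-dimensional categorical quantum mechanics}, arXiv:1011.6123.

\bibitem{CPV} B.~Coecke, D.~Pavlovic, and J.~Vicary, \emph{A new description of orthogonal bases}, Math. Structures Comput. Sci. \textbf{23} (2013).

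\bibitem{DeMarr} R.~DeMarr, \emph{Partially ordered fields}, Amer. Math. Monthly \textbf{74} (1967).

\bibitem{DiMeglioHeunen} M.~Di Meglio and C.~Heunen, \emph{Dagger categories and the complex numbers: axioms for the category of finite-dimensional Hilbert spaces and linear contractions}, arXiv:2401.06584.

\bibitem{DiMeglioHeunen2} M.~Di Meglio and C.~Heunen, \emph{Hilbert $*$-categories: where limits in analysis and category theory meet}, arXiv:2505.17432.

\bibitem{FreydScedrov} P.~J. Freyd and A.~Scedrov, \emph{Categories, Allegories}, North-Holland, 1990.

\bibitem{HeinosaariTukiainen} T.~Heinosaari and M.~Tukiainen, \emph{Notes on deterministic programming of quantum observables and channels}, arXiv:1412.0419.

\bibitem{HeunenJacobs} C.~Heunen and B.~Jacobs, \emph{Quantum logic in dagger kernel categories}, Order \textbf{27} (2010).

\bibitem{HeunenKornell} C.~Heunen and A.~Kornell, \emph{Axioms for the category of Hilbert spaces}, Proc. Natl. Acad. Sci. USA \textbf{119} (2022).

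\bibitem{HKS} C.~Heunen, A.~Kornell, and N.~van der Schaaf, \emph{Axioms for the category of Hilbert spaces and linear contractions}, arXiv:2211.02688.

\bibitem{HeunenVicary} C.~Heunen and J.~Vicary, \emph{Categories for Quantum Theory}, Oxford University Press, 2019.

\bibitem{Kornell} A.~Kornell, \emph{Axioms for the category of sets and relations}, arXiv:2302.14153.

\bibitem{Kornell2} A.~Kornell, \emph{Discrete quantum structures}, arXiv:2004.04377.

\bibitem{LackTobin} S.~Lack and S.~Tobin, \emph{A characterisation for the category of Hilbert spaces}, arXiv:2412.03776.

\bibitem{Lawvere} F.~W. Lawvere, \emph{An elementary theory of the category of sets}, Proc. Natl. Acad. Sci. USA \textbf{52} (1964).

\bibitem{MacLaneMoerdijk} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{McLarty} C.~McLarty, \emph{Exploring categorical structuralism}, Philos. Math. \textbf{12} (2004).

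\bibitem{NielsenChuang} M.~A. Nielsen and I.~L. Chuang, \emph{Programmable quantum gate arrays}, Phys. Rev. Lett. \textbf{79} (1997).

\bibitem{PasekaVetterlein} J.~Paseka and T.~Vetterlein, \emph{Axiomatising the dagger category of complex Hilbert spaces}, arXiv:2511.15410.

\bibitem{Soler} M.~P. Sol\`er, \emph{Characterization of Hilbert spaces by orthomodular spaces}, Comm. Algebra \textbf{23} (1995).

\bibitem{Weaver} N.~Weaver, \emph{Mathematical Quantization}, Chapman \& Hall/CRC, 2001.

\bibitem{Zermelo} E.~Zermelo, \emph{\"Uber Grenzzahlen und Mengenbereiche}, Fund. Math. \textbf{16} (1930).

\end{thebibliography}

\end{document}
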